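\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks

\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\APoisson}{\textsl{APoisson}}

\begin{document}

\title[The smallest target for quantization]{The smallest target for deformation quantization\\ of almost Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that all almost Poisson algebras admit bidifferential star products in a given variety of algebras if and only if that variety contains all Kokoris algebras. Nothing is assumed about the identities of the variety. The same criterion governs quantization of affine spaces by universal formulas, and the proof of this fact yields Dotsenko's rigidity theorem for the almost Poisson operad as a special case. We also show that Kontsevich's formula, applied to arbitrary bivectors, satisfies no nontrivial polynomial identity.
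\end{abstract}

\maketitle

\section{Introduction}

An almost Poisson algebra \cite{CW}, also called a general or generic Poisson algebra \cite{KMS,Sh}, is a commutative associative algebra with an anticommutative bracket that obeys the Leibniz rule
\[
\{ab,c\}=a\{b,c\}+\{a,c\}b .
\]
The Jacobi identity is not required, so any bivector field on a manifold gives an example. Poisson bivectors have associative star products by Kontsevich's theorem \cite{Ko}. Other bivectors have none, and yet their quantizations are needed in physics \cite{BL,MSS}. Stasheff \cite{St} asked what should take the place of associativity for them. One answer comes from the formula
\begin{equation}\label{eq:twoterm}
a\star b=ab+\frac{\hbar}{2}\{a,b\}.
\end{equation}
It always defines a \emph{Kokoris algebra}, that is, an algebra whose symmetrized product and commutator form an almost Poisson algebra \cite[Sec.~5]{Do}. The problem is to find all the other answers.

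Particular identities have been tested before. Monopole star products are not alternative \cite{BBBS}. More generally, an alternative star product forces the Jacobi identity, whereas the product \eqref{eq:twoterm} is flexible for any bivector \cite{VO}. The work closest to ours is that of Dotsenko \cite[Th.~4.1]{Do}. He considers an operad $\calO$ with one binary generator, filters it by powers of the commutator ideal, and proves that if $\gr\calO$ is the almost Poisson operad, then so is $\calO$. This flatness hypothesis prescribes the dimension of every component of $\calO$. It is not necessary for quantizations to exist, as the example of flexible algebras shows. So it remained possible that some identity failing in Kokoris algebras, perhaps of high degree, could be imposed on quantizations of all almost Poisson algebras.

Our main result, Theorem~\ref{th:main}, excludes this, with no flatness hypothesis and no restriction on the relations:
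\begin{quote}
\emph{Let $\calO$ be any operad with one binary generator. Every almost Poisson algebra has a bidifferential star product satisfying the identities of $\calO$ if and only if every Kokoris algebra satisfies them.}
\end{quote}
In other words, Kokoris algebras are the smallest target for quantization.

The algebras that we use to prove this are coordinate rings of singular irreducible affine varieties. We obtain the same conclusion from affine spaces alone in two situations. The first is that of flexible products, which need not even be bidifferential (Proposition~\ref{prop:flex}). The second is that of universal formulas, given by Kontsevich graphs with arbitrary weights (Theorem~\ref{th:universal}). There we find more: a universal formula that is associative for constant bivectors satisfies \emph{no} nontrivial identity for general bivectors. In Section~\ref{sec:flat}, we deduce Dotsenko's theorem from the same argument and say what remains open.

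\section{Star products and their identities}

The ground field $\kk$ has characteristic zero, so it is enough to consider multilinear identities. For operads we follow \cite{LV}. We encode a binary product $\star$ by the two operations
\[
a\circ b=\tfrac12(a\star b+b\star a),\qquad [a,b]=a\star b-b\star a .
\]
Let $\calM$ be the free operad on a commutative operation $\circ$ and an anticommutative operation $[-,-]$. Its component $\calM(n)$ has a basis of \emph{monomials}, each defined up to sign. A monomial is a rooted binary tree with leaves $1,\ldots,n$ in which every vertex $v$ carries a sign $\epsilon(v)$, with $+$ standing for $\circ$ and $-$ for the bracket. Vertices always mean internal vertices.

Let $f\mapsto\bar f$ be the map from $\calM$ onto the operad $\APoisson$ of almost Poisson algebras that sends the generators to the product and the bracket. Its kernel $\calK$ consists of the identities of Kokoris algebras.

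For an anticommutative algebra $L$, the Leibniz rule makes the symmetric algebra $S(L)$ an almost Poisson algebra; such brackets are called \emph{linear}. If $L$ is free, then $S(L)$ is the free unital almost Poisson algebra \cite{KMS,Sh}. Thus $\APoisson(n)$ has a basis of products of bracket monomials, and it is graded by the number of brackets. We write $f_j$ for the part of $f\in\calM(n)$ with $j$ brackets.

A \emph{star product} on a unital almost Poisson algebra $P$ is a $\kk[[\hbar]]$-bilinear product on $P[[\hbar]]$ given by bilinear maps $B_j\colon P\times P\to P$ as follows:
\[
a\star b=\sum_{j\ge0}\hbar^jB_j(a,b),\quad B_0(a,b)=ab,\quad B_1(a,b)-B_1(b,a)=\{a,b\}.
\]
We do not ask that $1$ be a unit for $\star$. The star product is \emph{bidifferential} if each $B_j$ is a differential operator in each argument, with no restriction on the orders. This is part of the usual definition in geometry \cite{Ko,VO}.

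We allow identities to depend on $\hbar$. An \emph{identity of degree $n$} of a star product is an element $f\in\calM(n)[[\hbar]]$ that vanishes on $P[[\hbar]]$. Throughout, $n\ge2$.

\section{Prelude: the case of flexible algebras}

A product is \emph{flexible} if $(a\star b)\star a=a\star(b\star a)$. Equivalently, each map $[c,-]$ is a derivation of $\circ$; see \cite[Sec.~5]{VO}. This gives $\circ$ so many symmetries that a short argument is available.

\begin{proposition}\label{prop:flex}
For every $n$, there is an almost Poisson bracket on a polynomial algebra $P$ in finitely many variables with the following property. Every flexible star product on $P$ defines a Kokoris algebra, and all its identities of degree $n$ belong to $\calK(n)[[\hbar]]$.
\end{proposition}

\begin{proof}
Let $L$ be the free anticommutative algebra on $n$ generators modulo elements of degree greater than $n$. No nonzero element of $\APoisson(n)$ vanishes on $S(L)$. Put $W=L\oplus L^*$ and $P=S(W)[z]$. Extend the bracket of $L$ to $P$ by
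\[
\{\lambda,a\}=\lambda(a),\qquad \{\lambda,\mu\}=0,\qquad \{z,w\}=w
\]
for $a\in L$, $\lambda,\mu\in L^*$ and $w\in W$. Choose a basis $w_1,\ldots,w_m$ of $W$, and write $\partial_i$ for the corresponding partial derivatives.

Let $\mathfrak g$ be the Lie algebra generated by the vector fields $\{p,-\}$, $p\in P$. It contains $H=\{z,-\}=\sum w_i\partial_i$ and $zH=\frac12\{z^2,-\}$. It also contains the components of each $\{w,-\}$ in the eigenspaces of $\operatorname{ad}H$, and hence all $\partial_i$ and all $w_i\partial_z$. It therefore contains the commutators
\[
[\partial_1,w_1\partial_z]=\partial_z,\qquad [\partial_i,zH]=z\partial_i,\qquad \sum_i[z\partial_i,w_i\partial_z]=mz\partial_z-H .
\]
So $\mathfrak g$ contains all partial derivatives and the Euler field $H+z\partial_z$.

Take a flexible star product on $P$. Suppose that the associator of $\circ$ is nonzero, and let $\Theta\colon P^{\otimes3}\to P$ be its lowest nonzero coefficient in $\hbar$. Since each $\hbar^{-1}[p,-]$ is a derivation of $\circ$, the map $\Theta$ is $\mathfrak g$-equivariant. Thus it preserves total degree and commutes with partial derivatives. Commutativity of $\circ$ gives $\Theta(1,1,1)=0$. If $\Theta$ vanishes in degree $r-1$, its values in degree $r\ge1$ are homogeneous of degree $r$ and have zero partial derivatives, so they vanish too. Hence $\Theta=0$, a contradiction.

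It follows that $\circ$ and $\hbar^{-1}[-,-]$ form an almost Poisson structure on $P[[\hbar]]$, which reduces to the given one modulo $\hbar$. If $f$ is an identity of $\star$, then $g=\sum_j\hbar^j\bar f_j$ is an identity of this structure. Were $g$ nonzero, its lowest nonzero coefficient would vanish on $S(L)\subset P$. So $g=0$, and the grading by the number of brackets gives $\bar f=0$.
\end{proof}

\section{The case of arbitrary identities}

We now drop all assumptions on the identities.

\begin{theorem}\label{th:main}
For every $n$, there is an almost Poisson algebra $P_n$, whose underlying commutative algebra is a finitely generated integral domain, such that all identities of degree $n$ of any bidifferential star product on $P_n$ belong to $\calK(n)[[\hbar]]$. Consequently, the following conditions on an operad $\calO=\calM/\calI$ are equivalent:
\begin{enumerate}
\item every almost Poisson algebra has a bidifferential star product that defines an $\calO$-algebra;
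\item each of the algebras $P_n$ has such a star product;
\item $\calI\subset\calK$, that is, every Kokoris algebra is an $\calO$-algebra.
\end{enumerate}
\end{theorem}

The plan is to show that a bilinear operation preserving enough ideals must be, to leading order, a combination of the product and the bracket. This is in the spirit of the study of congruence-preserving functions in universal algebra. To force the operators $B_j$ to preserve ideals, we use the familiar fact that differential operators respect the branches of a singular variety. In this section, ideals are ideals for both operations.

\begin{lemma}\label{lem:glue}
Let $A$ be a finite-dimensional almost Poisson algebra which is a local ring with residue field $\kk$, and let $I_1,\ldots,I_r$ be proper ideals of $A$. There exist an almost Poisson algebra $P$ which is a finitely generated integral domain, and a surjective morphism $q\colon P\to A$, such that every differential operator on $P$ preserves $\ker q$ and all the ideals $q^{-1}(I_i)$.
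\end{lemma}

\begin{proof}
Enlarging the list, we may assume that $I_1=I_2=0$. Then $A$ embeds diagonally in $C=\prod_iA/I_i$. Regard $C$ as an anticommutative algebra, and let $S=S(C)$ with its linear bracket. Multiplication in $C$ gives a surjective morphism of almost Poisson algebras $\rho\colon S\to C$. Put
\[
P=\rho^{-1}(A),\qquad q=\rho|_P .
\]
The subalgebra $P$ has finite codimension in the polynomial algebra $S$, so it is finitely generated by the Artin--Tate lemma. The kernels of the components $\rho_i\colon S\to A/I_i$ contain powers of the maximal ideals $\mathfrak m_i$ of pairwise distinct $\kk$-points.

Let $D$ be a differential operator on $P$, and choose a nonzero $u\in\ker\rho$. Then $D$ extends to a differential operator on $P[u^{-1}]=S[u^{-1}]$. So for some $m$, the operator $u^mD$ is the restriction of a differential operator with polynomial coefficients. It follows that $D$ lowers the order of vanishing at each $\mathfrak m_i$ by a bounded amount. We can therefore choose $M$ such that, for all $i$,
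\[
\mathfrak m_i^M\subset\ker\rho_i,\qquad D(P\cap\mathfrak m_i^M)\subset P\cap\ker\rho_i=q^{-1}(I_i).
\]
Let $p\in q^{-1}(I_i)$. Choose $e\in S$ congruent to $1$ modulo $\mathfrak m_i^M$ and to $0$ modulo $\mathfrak m_j^M$ for all $j\ne i$. Then $\rho(ep)=0$, so both $ep$ and $(1-e)p$ lie in $P$. Taking $j\in\{1,2\}$ different from $i$, we get
\[
q(Dp)=q\bigl(D((1-e)p)\bigr)+q\bigl(D(ep)\bigr)\in I_i+I_j=I_i .
\]
Since $\ker q=q^{-1}(I_1)$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $A$ be the free unital almost Poisson algebra on $x_1,\ldots,x_n,y,z$ modulo the span of all monomials with a repeated generator. It is finite-dimensional, local, and graded by the number of generators in a monomial. Let $A_0$ be its unital subalgebra generated by $x_1,\ldots,x_n$. For nonconstant monomials $a,b\in A_0$, there is a morphism
\[
\phi_{a,b}\colon A\to A_0,\qquad x_i\mapsto x_i,\quad y\mapsto a,\quad z\mapsto b .
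\]
Indeed, a repeated $y$ or $z$ produces a repeated $x_i$. Let $\phi\colon A\to A_0$ be the morphism that fixes each $x_i$ and kills $y$ and $z$.

Define $P_n$ by applying Lemma~\ref{lem:glue} to the finitely many ideals
\[
(x_1),\ \ldots,\ (x_n),\quad (y),\quad (z),\quad \ker\phi,\quad \ker\phi_{a,b} .
\]
A bidifferential operator on $P_n$ then induces a bilinear operation $B$ on $A$ with $B(I,A)+B(A,I)\subset I$ for each ideal $I$ of this list. In particular, $B(y,z)\in(y)\cap(z)$, so for some $\alpha,\beta\in\kk$,
\[
B(y,z)=\alpha yz+\beta\{y,z\}+\text{terms of higher degree}.
\]
Let $a,b\in A_0$ be nonconstant monomials. Since $a-y$ and $b-z$ lie in $\ker\phi_{a,b}$, we have $\phi_{a,b}B(a,b)=\phi_{a,b}B(y,z)$. Moreover, every monomial of $B(a,b)$ contains each $x_i$ occurring in $a$ or in $b$. Those of its monomials that also contain $y$ or $z$ are therefore killed by $\phi_{a,b}$. Hence
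\[
\phi B(a,b)=\phi_{a,b}B(a,b)=\alpha ab+\beta\{a,b\}+\cdots,
\]
where the omitted terms have degree greater than $\deg a+\deg b$. The scalars $\alpha$ and $\beta$ do not depend on $a$ and $b$.

Apply this to all coefficients of a bidifferential star product on $P_n$. The star product descends to $A_0=A/\ker\phi$. There are series $\alpha,\beta\in\kk[[\hbar]]$ such that, for nonconstant monomials and up to terms of higher degree,
\[
a\circ b=\alpha ab,\qquad [a,b]=2\beta\{a,b\}.
\]
Taking $a=x_1$ and $b=x_2$, we see that $\alpha\equiv1\pmod\hbar$ and $2\beta\equiv\hbar\pmod{\hbar^2}$. The algebra $A_0$ vanishes in degrees above $n$, and its component of degree $n$ is $\APoisson(n)$. So an identity $f$ of degree $n$ gives the exact equality
\[
0=f(x_1,\ldots,x_n)=\sum_j\alpha^{n-1-j}(2\beta)^j\bar f_j .
\]
The summands have different numbers of brackets, so $\bar f_j=0$ for all $j$.

This proves the first assertion, and with it the implication from (2) to (3). Formula \eqref{eq:twoterm} shows that (3) implies (1), and (1) clearly implies (2).
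\end{proof}

\begin{remark}
The proof works equally well if $A$ is built from the free Poisson algebra. It then gives an integral affine Poisson variety with no associative bidifferential star product. Poisson algebras without associative quantizations were first found by Mathieu \cite{Ma}. The difference between Poisson and almost Poisson brackets shows on affine spaces, which are the subject of the next section.
\end{remark}

\section{The case of universal formulas}\label{sec:universal}

A \emph{Kontsevich graph} $\Gamma$ \cite{Ko} has two sinks and some number $|\Gamma|$ of other vertices, each with an ordered pair of outgoing edges. Given a bivector $\pi$ on an affine space, it defines a bidifferential operator $B_\Gamma(a,b)$. One places $a$ and $b$ at the sinks and $\pi$ at the other vertices, lets each edge differentiate its target along the corresponding index of its source, and sums over all indices. A \emph{universal formula} is an expression
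\[
a\star b=\sum_\Gamma\hbar^{|\Gamma|}w_\Gamma B_\Gamma(a,b),\qquad w_\Gamma\in\kk,
\]
that gives a star product for every polynomial bivector.

A single bracket in each degree will be enough to test such formulas. Let $V$ have the basis $\xi_1,\ldots,\xi_n$, and let
\[
N_n=V\oplus\Lambda^2V\oplus\Lambda^3V .
\]
Put $\{u,v\}=-\{v,u\}=u\wedge v$ for $u\in V\oplus\Lambda^2V$ and $v\in V$, and let the brackets between the remaining summands vanish. This is a free version of the constant $R$-flux brackets of \cite{BL,MSS}. The double bracket $\{\{a,b\},c\}$ is the exterior product of the $V$-components of $a,b,c$. In particular, it vanishes when two arguments coincide.

\begin{theorem}\label{th:universal}
For any universal formula, all identities of degree $n$ of the resulting star product on $S(N_n)$ belong to $\calK(n)[[\hbar]]$. If the formula is associative for constant bivectors, as Kontsevich's formula is, then this star product has no nonzero identity of degree $n$.
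\end{theorem}

Thus the conditions of Theorem~\ref{th:main} are also equivalent to the existence of a universal formula producing $\calO$-algebras for all linear brackets. We shall deduce this theorem from the following statement.

\begin{proposition}\label{prop:exp}
Extend scalars to a field $\FF\supset\kk$, and let $c_0,c_1,\ldots\in\FF$ with $c_0c_1\neq0$. Define a product on $S(N_n)$ by equating the components of each bidegree in $a,b\in N_n$ in
\begin{equation}\label{eq:exp}
e^a\star e^b=\sum_{s\ge0}\frac{c_s}{s!}\{a,b\}^s\,e^{a+b}.
\end{equation}
If $f\in\calM(n)\otimes\FF$ is an identity of this product, then $\bar f=0$. If in addition $c_s\ne0$ for some even $s>0$, then $f=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:universal}]
We use the standard analysis of graphs for a linear bivector \cite{Ka}. In a graph with $B_\Gamma\ne0$, each vertex other than a sink receives at most one edge. So after the sinks are deleted, each connected component is a rooted tree or contains one oriented cycle. The element $B_\Gamma(e^a,e^b)$ is $e^{a+b}$ times a product of contributions of these components.

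A component with a cycle contributes the trace of a product of operators $\{u,-\}$ on $N_n$. This is zero, since these operators raise the degree. A tree contributes an iterated bracket of $a$ and $b$, which is zero unless the tree has only one vertex. Hence the star product has the form \eqref{eq:exp}, with $\FF=\kk((\hbar))$, $c_0=1$ and $c_1=\hbar/2$.

The surviving graphs are those that survive for constant bivectors. So \eqref{eq:exp} also holds for constant bivectors and linear functions $a,b$, with the same series $E(y)=\sum c_sy^s/s!$. Associativity for $e^a,e^b,e^c$ with $\{a,b\}=0$ gives $E(y+y')=E(y)E(y')$, and then $c_2=c_1^2\ne0$. Both assertions now follow from Proposition~\ref{prop:exp}.
\end{proof}

To prove the proposition, we first turn an identity into a system of linear equations. Define functionals $\ell_+,\ell_-$ on $\FF[t]$ by
\[
\ell_+(t^s)=\begin{cases}c_s,& s\text{ even},\\ 0,& s\text{ odd},\end{cases}
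\qquad
\ell_-(t^s)=\begin{cases}0,& s\text{ even},\\ 2c_s,& s\text{ odd}.\end{cases}
\]
Then $e^a\circ e^b=\ell_+(e^{a+b+t\{a,b\}})$ and $[e^a,e^b]=\ell_-(e^{a+b+t\{a,b\}})$.

For each rooted binary tree $T$ with leaves $1,\ldots,n$, fix an order of the two branches at every vertex. Let $R_T$ be the polynomial ring over $\FF$ with one variable $t_v$ for each vertex $v$. Define $\Phi_T\in N_n\otimes R_T$ by placing $\xi_i$ at the leaf $i$ and performing the operation $a+b+t_v\{a,b\}$ at the vertex $v$. For a monomial $m$ with underlying tree $T$, put $\ell_m=\bigotimes_v\ell_{\epsilon(v)}\colon R_T\to\FF$. By induction on the tree,
\begin{equation}\label{eq:tree}
m(e^{\xi_1},\ldots,e^{\xi_n})=\ell_m(e^{\Phi_T}).
\end{equation}
Here we work in the completion of $S(N_n)$ for the grading in which $\Lambda^iV$ has degree $i$; the product $\star$ preserves this grading.

Write $i\vee j$ for the vertex where the paths from the leaves $i$ and $j$ to the root meet. We say that $T$ has \emph{type $ij|k$} if $i$ and $j$ meet before either of them meets $k$. Then
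\[
\Phi_T=\sum_i\xi_i+\sum_{i<j}t_{ij}\,\xi_i\wedge\xi_j+\sum_{i<j<k}J_{ijk}\,\xi_i\wedge\xi_j\wedge\xi_k ,
\]
where the coefficients, extended antisymmetrically to all distinct indices, are
\[
t_{ij}=\pm t_{i\vee j},\qquad J_{ijk}=t_{ij}t_{jk}\ \text{ if $T$ has type $ij|k$}.
\]
The sign is $+$ when $i$ lies in the first branch of $i\vee j$.

As $T$ varies, $t_{ij}$ and $J_{ijk}$ become elements of the ring $\prod_TR_T$. Let $\calR$ be the unital subalgebra that they generate. For $p=(p_T)\in\prod_TR_T$ and a monomial $m$ with tree $T$, put $\langle m,p\rangle=\ell_m(p_T)$, and extend this pairing linearly. Taking coefficients in \eqref{eq:tree}, we find that every identity $f$ satisfies
\begin{equation}\label{eq:pairing}
\langle f,p\rangle=0\qquad\text{for all }p\in\calR .
\end{equation}
We now look for elements of $\calR$ that distinguish trees. Let $\chi_{ij|k}\in\prod_TR_T$ be equal to $1$ on trees of type $ij|k$ and to $0$ on the others.

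\begin{lemma}\label{lem:three}
If $r,s\ge0$ and $r+s\ge3$, then $\chi_{ij|k}t_{ij}^rt_{jk}^s\in\calR$. Moreover,
\[
\chi_{ij|k}t_{ij}t_{jk}+\tfrac13(\chi_{jk|i}-\chi_{ki|j})t_{ij}^2\in\calR .
\]
\end{lemma}

\begin{proof}
Put $x=t_{ij}$, $y=t_{jk}$, $z=t_{ki}$, $J=J_{ijk}$ and $\chi=\chi_{ij|k}$. On the three types of trees, we have
\[
\begin{array}{lll}
ij|k\colon& z=-y,& J=xy,\\
jk|i\colon& z=-x,& J=-xy,\\
ki|j\colon& y=-x,& J=xz.
\end{array}
\]
Hence $J+xy-xz=3\chi xy+(\chi_{jk|i}-\chi_{ki|j})x^2$, which is the second assertion. Also,
\begin{gather*}
(x+y)(x+z)=\chi(x^2-y^2),\\
(J+xy)(x+y)=2\chi xy(x+y),\\
(J-xz)(x+z)=2\chi xy(x-y).
\end{gather*}
The last two equalities show that $\chi x^2y$ and $\chi xy^2$ lie in $\calR$. Multiplying the first by $x$ and by $y$, we then get $\chi x^3$ and $\chi y^3$. Higher powers follow because $x,y\in\calR$.
\end{proof}

To pass from three leaves to any number of them, fix an even integer $\delta_+>0$ and an odd integer $\delta_->0$. Let $w$ be a monomial whose leaves form a subset $X\subset\{1,\ldots,n\}$. For each vertex $u$ of $w$, choose leaves $i_u$ and $j_u$ in its first and second branches. Define $\tau_w\in\prod_TR_T$ by
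\[
(\tau_w)_T=\prod_u t_{i_uj_u}^{\delta_{\epsilon(u)}}
\]
if the tree that $T$ induces on $X$ is the tree of $w$, and by $(\tau_w)_T=0$ otherwise. This does not depend on the choices. By the parity of $\delta_\pm$, it extends to a linear map on the space $\calM(X)$ spanned by the monomials with leaves $X$.

Suppose that $w$ has $r_\pm$ vertices of sign $\pm$. A \emph{collision} for $w$ is an element of $R_T$ written as a product of $r_+$ factors $t_v^{\delta_+}$ and $r_-$ factors $t_v^{\delta_-}$, where every $v$ has the form $i\vee j$ with $i,j\in X$, and at least two factors have the same $v$.

\begin{lemma}\label{lem:many}
For every monomial $w$, there is $p_w\in\calR$ such that each component of $p_w-\tau_w$ is a linear combination of collisions for $w$.
\end{lemma}

When $w$ involves only brackets, the spanning statement in the following proof is dual to a result of Kolesnikov, Makar-Limanov and Shestakov \cite{KMS}: almost Poisson polynomials that are derivations in every variable are built from brackets and Jacobiators. We need both operations, so we give a full argument.

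\begin{proof}
For $|X|\le2$ take $p_w=\tau_w$, and for $|X|=3$ use Lemma~\ref{lem:three}. Let $|X|\ge4$, and argue by induction.

Write $a*_+b=a\circ b$ and $a*_-b=[a,b]$. A \emph{letter} of sign $\epsilon$ is an operator $a\mapsto a*_\epsilon u$, where $u$ is a monomial. If $x$ is a leaf of a monomial, then that monomial equals $\pm xU$, where $U$ is a word in such letters, acting from left to right. The length $|U|$ is the depth of $x$.

Let $U$ and $U'$ be nonempty words whose sets of leaves partition $X\setminus\{x\}$, and let $U\sh U'$ be the sum of their shuffles. Then, up to collisions,
\[
\tau_{xU}\,\tau_{xU'}=\tau_{x(U\sh U')} .
\]
Indeed, both sides vanish on $T$ unless $T$ induces the trees of $xU$ and $xU'$. In that case, each letter joins the path from $x$ to the root of $T$ at one vertex. If a letter of $U$ and a letter of $U'$ join it at the same vertex, the left side is a collision up to sign and the right side is zero. Otherwise $T$ induces on $X$ the tree of exactly one shuffle, and the two sides agree.

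So $p_{xU}\,p_{xU'}$ equals $\tau_{x(U\sh U')}$ up to collisions. The elements $x(U\sh U')$ are homogeneous in the number of brackets. It is therefore enough to show that they span $\calM(X)$, as $x$, $U$ and $U'$ vary.

Suppose that a nonzero functional $\lambda$ kills all of them. For a letter $Y$ and possibly empty words $U,U'$, we then have the Kleiss--Kuijf relation
\begin{equation}\label{eq:KK}
\lambda(xUYU')=(-1)^{|U|}\lambda\bigl(xY(\widetilde U\sh U')\bigr),
\end{equation}
where $\widetilde U$ is $U$ reversed. To see this, recall Ree's theorem \cite{Ree}: a function on words that kills all shuffles of nonempty words is the coefficient function of a Lie polynomial. Multilinear Lie polynomials are spanned by the left-normed commutators starting with $Y$, and expanding such a commutator gives \eqref{eq:KK}.

Among the monomials not killed by $\lambda$, choose one with a leaf $x$ of the greatest possible depth $r$, and write it as $xU$. Suppose that a letter of $U$ is multiplication by a monomial with several leaves. By \eqref{eq:KK}, $\lambda$ is nonzero on a rearrangement in which this letter comes first, and that rearrangement has a leaf of depth greater than $r$. This is impossible. So $\lambda$ is nonzero on some left-normed monomial
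\[
m=(\cdots((x_0*_{\epsilon_1}x_1)*_{\epsilon_2}x_2)\cdots)*_{\epsilon_r}x_r,\qquad r=|X|-1\ge3 .
\]
We reach a contradiction by showing that $\lambda$ kills all such monomials.

For $i<r$, write $m=\pm x_iU$. Relation \eqref{eq:KK}, with $Y$ the last letter of $U$, gives $\lambda(m)=\pm\lambda(x_i\widetilde U)$. The sign depends only on $i$ and $\epsilon_1,\ldots,\epsilon_r$. In $x_i\widetilde U$, the leaves $x_i$ and $x_r$ occur in the submonomial $x_i*_{\epsilon_r}x_r$. So exchanging the leaves in positions $i$ and $r$ multiplies $\lambda(m)$ by $\epsilon_r$. These transpositions generate the symmetric group, so every transposition of leaves multiplies $\lambda(m)$ by $\epsilon_r$. There are now three possibilities.
\begin{itemize}
\item If $\epsilon_1\ne\epsilon_r$, exchanging $x_0$ and $x_1$ shows that $\lambda(m)=0$.
\item If $\epsilon_1=\epsilon_r\ne\epsilon_i$ for some $i$, apply \eqref{eq:KK} with $x=x_0$ and $Y$ the $i$-th letter. Every word on the right starts with a letter of sign $\epsilon_i$ and ends with the former first or last letter. So $\lambda(m)=0$ by the previous case.
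\item If all signs are equal, take $x=x_0$ and shuffle the first two letters with the other $r-2$. For the sign $+$ we get $\binom r2\lambda(m)=0$. For the sign $-$ we get $\lfloor r/2\rfloor\lambda(m)=0$, since the signs of these shuffles add up to $\sum_{1\le i<j\le r}(-1)^{i+j-3}=\lfloor r/2\rfloor$.
\end{itemize}
In each case $\lambda(m)=0$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $d_\pm=\sup\{s\colon\ell_\pm(t^s)\ne0\}$. Since $c_0c_1\ne0$, the number $d_+\ge0$ is even or infinite, and $d_-\ge1$ is odd or infinite. We use Lemma~\ref{lem:many} with $\delta_\epsilon=d_\epsilon$ whenever $0<d_\epsilon<\infty$, and we apply it only to monomials whose signs satisfy this condition.

\smallskip
\emph{Case 1: $d_+=0$ and $d_-<\infty$.} Let $w_1\cdots w_r$ be a basis element of $\APoisson(n)$, where the $w_i$ are bracket monomials with $j$ brackets in total. Put $p=p_{w_1}\cdots p_{w_r}$. For any monomial $m$, the functional $\ell_m$ kills all multiples of collisions. So $\langle m,p\rangle\ne0$ exactly when the tree of $m$ induces the tree of each $w_i$, and the vertices of the $w_i$ correspond bijectively to the bracket vertices of $m$. Its value is then $\pm c_0^{n-1-j}(2c_{d_-})^j$, with a minus sign for each bracket whose branches are in the opposite order.

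On the other hand, expanding $\bar m$ by the Leibniz rule amounts to choosing one factor from each branch at each bracket vertex. The element $w_1\cdots w_r$ occurs in this expansion under exactly the same condition, once and with the same sign. Thus $\langle f,p\rangle$ is $c_0^{n-1-j}(2c_{d_-})^j$ times the coefficient of $w_1\cdots w_r$ in $\bar f$. By \eqref{eq:pairing}, $\bar f=0$.

\smallskip
\emph{Case 2: $0<d_+<\infty$ and $d_-<\infty$.} The two numbers differ by parity. Call the sign with the larger one \emph{heavy} and the other sign \emph{light}. Suppose that $f\ne0$, and choose a monomial $m$ of $f$ with the largest number of heavy vertices.

Let $m'$ be any monomial of $f$, and consider a term of $p_m$ not killed by $\ell_{m'}$. Each heavy factor of this term must be alone at a heavy vertex of $m'$. By the choice of $m$, this uses up all heavy vertices of $m'$. The light factors must then be at distinct light vertices. So the term is not a collision; it is $\tau_m$, and $m'=m$. Since $\langle m,\tau_m\rangle\ne0$, we get $\langle f,p_m\rangle\ne0$, contradicting \eqref{eq:pairing}. Hence $f=0$.

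\smallskip
\emph{Case 3: $d_+$ or $d_-$ is infinite.} Now call a sign $\epsilon$ \emph{heavy} if $d_\epsilon=\infty$, and \emph{light} otherwise. The \emph{split} of a vertex is the unordered pair $\{A,B\}$ of the sets of leaves of its two branches. Let $\chi_{A,B}\in\prod_TR_T$ be the indicator of the trees that have a vertex with this split.

Fix $i\in A$ and $j\in B$. A tree has the split $\{A,B\}$ if and only if, for every other leaf $k$, its type is $ik|j$ when $k\in A$, is $jk|i$ when $k\in B$, and is $ij|k$ otherwise. By Lemma~\ref{lem:three}, the indicator of each of these types, multiplied by $t_{ij}^3$, lies in $\calR$. Therefore
\[
\chi_{A,B}\,t_{ij}^s\in\calR\qquad\text{for all }s\ge3n .
\]

Suppose that $f\ne0$, and choose a monomial $m$ of $f$ with the largest number of heavy vertices. For each heavy vertex $v$ of $m$, take the element $\chi_{A,B}t_{ij}^s$ associated with its split. Choose $s\ge3n$ so that $\ell_{\epsilon(v)}(t^s)\ne0$ and so that $s>d_\epsilon$ for the light sign $\epsilon$, if there is one. Let $q\in\calR$ be the product of these elements. If a monomial $m'$ of $f$ pairs nontrivially with a multiple of $q$, then every heavy split of $m$ is a heavy split of $m'$. By the choice of $m$, the two monomials have the same heavy splits.

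If both signs are heavy, then $\langle m',q\rangle\ne0$ forces $m'$ to have the same tree as $m$, and the parities of the exponents force the same signs. So $\langle f,q\rangle\ne0$, a contradiction.

Suppose that one sign is light. Let $C$ be either $\{1,\ldots,n\}$ or one side of a heavy split. Partition $C$ into \emph{blocks}: the maximal leaf sets of heavy vertices contained in $C$, and the remaining single leaves. The blocks depend only on the heavy splits. In both $m$ and $m'$, they are assembled into $C$ by light operations. So $m$ and $m'$ can differ only in the ways of assembling the various sets $C$.

If the light sign $\epsilon$ has $d_\epsilon>0$, choose one leaf in each block of $C$. Let $w_C$ be the monomial that $m$ induces on these leaves, and put $p=q\prod_Cp_{w_C}$. On the tree of $m'$, the factor $p_{w_C}$ involves only the light vertices that assemble $C$. Its collisions are therefore killed by $\ell_{m'}$, and $\tau_{w_C}$ survives exactly when $m'$ assembles $C$ in the same way as $m$. Thus $m$ is the only monomial of $f$ that pairs nontrivially with $p$, again a contradiction.

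It remains to treat $d_+=0$. Here $a\circ b=c_0ab$, so associativity of $\circ$ is an identity of our product. It also belongs to $\calK$. Before choosing $m$, we may therefore change $f$ by consequences of associativity, without changing $\bar f$, so that its monomials have pairwise different sets of heavy splits. If the new $f$ were nonzero, we would have $\langle f,q\rangle\ne0$. So it is zero, and $\bar f=0$.
\end{proof}

\section{Flat deformations of the almost Poisson operad}\label{sec:flat}

We finish by explaining how the theorem of \cite{Do} fits into this picture. Its flatness hypothesis is one way of producing a product of the form \eqref{eq:exp}.

\begin{corollary}[{\cite[Th.~4.1]{Do}}]
Filter $\calO=\calM/\calI$ by powers of the ideal generated by the bracket. If $\gr\calO\cong\APoisson$, then $\calI=\calK$.
\end{corollary}

\begin{proof}
An isomorphism can only rescale the two generators, so their classes in $\gr\calO$ satisfy exactly the almost Poisson identities. As in \cite{Do}, we start with the relations of degree three. By symmetry in $a$ and $b$, there is $\nu\in\kk$ such that
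\begin{equation}\label{eq:leibniz}
[a\circ b,c]=a\circ[b,c]+b\circ[a,c]+\nu\bigl([[a,c],b]+[[b,c],a]\bigr)
\end{equation}
in $\calO$. Modulo double brackets, the associator $(a,b,c)$ of $\circ$ has the form
\[
\alpha[a,b]\circ c+\beta a\circ[b,c]+\gamma[a,c]\circ b .
\]
Every associator satisfies
\[
(a\circ b,c,d)-(a,b\circ c,d)+(a,b,c\circ d)=a\circ(b,c,d)+(a,b,c)\circ d .
\]
Comparing the coefficients of $\{a,b\}cd$ and $ab\{c,d\}$ in $\gr\calO$ gives $\alpha=\beta=0$. The cyclic sum of associators of a commutative product vanishes, so $\gamma=0$ as well. Thus the associator of $\circ$ is a combination of double brackets.

For an anticommutative algebra $L$, let $U(L)$ be its universal enveloping $\calO$-algebra with a unit adjoined. Substituting bracket monomials into linearized left-normed powers of $\circ$ defines a map $\APoisson\to\calO$ of right modules over the operad of anticommutative algebras. This map is bijective, because it is so on associated graded objects. It therefore gives a Poincar\'e--Birkhoff--Witt isomorphism $S(L)\to U(L)$, natural in $L$, as in \cite{DT}. This isomorphism sends powers of elements of $L$ to their left-normed powers. We use it to transfer $\star$ to $S(L)$.

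Let $z\in L$ satisfy $\{z,L\}=0$. Since $L$ generates $U(L)$ under $\circ$, relation \eqref{eq:leibniz} gives $[U(L),z]=0$. All double brackets and all associators of $\circ$ involving $z$ then vanish, and \eqref{eq:leibniz} gives $[z\circ b,c]=z\circ[b,c]$. Expanding the left-normed powers of $a+z$, we see that $z\circ-$ is ordinary multiplication by $z$ in $S(L)$. So $\star$ is $\kk[z]$-bilinear.

By naturality, there is a power series $G$ in three variables such that
\[
e^a\star e^b=G(a,b,\{a,b\})\,e^{a+b}
\]
whenever the double brackets of $a,b\in L$ vanish. Adding a new element $z$ as above to $a$ or to $b$ shows that $G$ depends only on its last argument. Hence the product on $S(N_n)$ has the form \eqref{eq:exp}, with $c_0=1$ and $c_1=\frac12$.

The identities of $\calO$ hold in the augmentation ideal of $S(N_n\oplus\kk z)$, which contains $zS(N_n)$. By $\kk[z]$-bilinearity, they hold in $S(N_n)$. Proposition~\ref{prop:exp} now gives $\calI(n)\subset\calK(n)$, and these spaces have the same codimension in $\calM(n)$.
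\end{proof}

\begin{remark}
We leave two questions open. The first is whether the equivalence of (1) and (3) in Theorem~\ref{th:main} persists for star products that are not bidifferential. The second is whether polynomial algebras can replace the algebras $P_n$ when the star products are not given by a universal formula. For operads of flexible algebras, Proposition~\ref{prop:flex} answers both in the affirmative.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL}
Ioannis Bakas and Dieter L\"ust.
\newblock 3-cocycles, non-associative star-products and the magnetic paradigm of $R$-flux string vacua.
\newblock {\em J. High Energy Phys.}, (1):171, 2014.

\bibitem{BBBS}
Martin Bojowald, Suddhasattwa Brahma, Umut B\"uy\"uk\c{c}am, and Thomas Strobl.
\newblock Monopole star products are non-alternative.
\newblock {\em J. High Energy Phys.}, (4):028, 2017.

\bibitem{CW}
Ana Cannas~da Silva and Alan Weinstein.
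\newblock {\em Geometric models for noncommutative algebras}.
\newblock American Mathematical Society, Providence, RI, 1999.

\bibitem{Do}
Vladimir Dotsenko.
\newblock Identities for deformation quantizations of almost Poisson algebras.
\newblock arXiv:2306.08351, 2023.

\bibitem{DT}
Vladimir Dotsenko and Pedro Tamaroff.
\newblock Endofunctors and Poincar\'e--Birkhoff--Witt theorems.
\newblock {\em Int. Math. Res. Not.}, (16):12670--12690, 2021.

\bibitem{Ka}
Vinay Kathotia.
\newblock Kontsevich's universal formula for deformation quantization and the Campbell--Baker--Hausdorff formula.
\newblock {\em Internat. J. Math.}, 11(4):523--551, 2000.

\bibitem{KMS}
Pavel~S. Kolesnikov, Leonid~G. Makar-Limanov, and Ivan~P. Shestakov.
\newblock The Freiheitssatz for generic Poisson algebras.
\newblock {\em SIGMA}, 10:Paper 115, 2014.

\bibitem{Ko}
Maxim Kontsevich.
\newblock Deformation quantization of Poisson manifolds.
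\newblock {\em Lett. Math. Phys.}, 66(3):157--216, 2003.

\bibitem{LV}
Jean-Louis Loday and Bruno Vallette.
\newblock {\em Algebraic operads}.
\newblock Springer, Heidelberg, 2012.

\bibitem{Ma}
Olivier Mathieu.
\newblock Homologies associated with Poisson structures.
\newblock In {\em Deformation theory and symplectic geometry (Ascona, 1996)}, pages 177--199. Kluwer, Dordrecht, 1997.

\bibitem{MSS}
Dionysios Mylonas, Peter Schupp, and Richard~J. Szabo.
\newblock Membrane sigma-models and quantization of non-geometric flux backgrounds.
\newblock {\em J. High Energy Phys.}, (9):012, 2012.

\bibitem{Ree}
Rimhak Ree.
\newblock Lie elements and an algebra associated with shuffles.
\newblock {\em Ann. of Math. (2)}, 68:210--220, 1958.

\bibitem{Sh}
Ivan~P. Shestakov.
\newblock Speciality problem for Malcev algebras and Poisson Malcev algebras.
\newblock In {\em Nonassociative algebra and its applications (S\~ao Paulo, 1998)}, pages 365--371. Dekker, New York, 2000.

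\bibitem{St}
Jim Stasheff.
\newblock Non-associative deformation quantization.
\newblock MathOverflow, \url{https://mathoverflow.net/q/335295}.

\bibitem{VO}
Dmitri Vassilevich and Fernando Martins~Costa Oliveira.
\newblock Nearly associative deformation quantization.
\newblock {\em Lett. Math. Phys.}, 108(10):2293--2301, 2018.

\end{thebibliography}

\end{document}
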